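\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\oo}{\operatorname{ord^*}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\rad}{\operatorname{rad}}

\title[Short periods and pseudoprimes]
{On short periods and the number of pseudoprimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Two familiar algorithms of number theory can fail for the same reason,
namely that a multiplicative order is unusually small. One is the power
generator, which takes a modulus $n$, a seed $u$ and an exponent $e$, and
produces the sequence
\[
u^{e^i}~(\text{mod }n),\qquad i=0,1,2,\dots.
\]
The other is the Fermat test, which accepts $n$ as a probable prime to the
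base $a$ when
\[
a^n~\equiv~a~(\text{mod }n).
\]
A composite $n$ that is accepted is a pseudoprime to the base $a$. The
first algorithm fails when its period is short, and the second when it meets a
pseudoprime. This paper is about how often these things happen.

Write $\oo(a,n)$ for the order of $a$ modulo the largest divisor of $n$
coprime to $a$, and $\lambda$ for Carmichael's function. The period of the
power generator is $\oo(e,\oo(u,n))$, a divisor of $\lambda(\lambda(n))$.
Let $P_{a_1,\dots,a_r}(x)$ count the $n\le x$ that are pseudoprimes to each
of the bases $a_1,\dots,a_r$. With $\log_k$ the $k$-fold iterated
logarithm, put
\[
L(x)=\exp\Big(\frac{\log x\,\log_3x}{\log_2x}\Big),\qquad
L_*(x)=\exp\Big(\frac{\log x\,\log_4x}{\log_2x}\Big).
\]

We first recall what is known. Kurlberg and Pomerance \cite{KP} proved that
for fixed $e$ and a seed of maximal order, the period exceeds $n^{1/2}$ for
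almost all primes, RSA moduli and integers $n$. Under the Generalized
Riemann Hypothesis\footnote{That is, the Riemann hypothesis for Dedekind
zeta functions. We use it for the fields ${\bf Q}(\zeta_k,a^{1/k})$ and for
quadratic fields. A proof for all number fields was made public in December
2026 \cite{OAI}; see also \cite{Liu}. Granting it, every result of this paper
is unconditional. Since it is so recent, we mark each statement that depends on it.}
(GRH) they raised the exponent to $1-\epsilon$. These results leave open the
size of the exceptional sets. For RSA moduli, Friedlander, Pomerance and
Shparlinski \cite{FPS} showed that $\lambda(\lambda(n))\le x^{1-\theta}$ has
probability at most $\exp(-c_\theta(\log x\log_2x)^{1/3})$. Their
corresponding estimate for $\lambda(n)$ was recently improved by Pollack
\cite{Pollack}.

For pseudoprimes, Pomerance \cite{Pom}, improving on Erd\H os \cite{Erd},
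proved in 1981 that
\begin{equation}\label{pom}
P_2(x)~\le~x/L(x)^{1/2}
\end{equation}
for large $x$, and conjectured that $P_2(x)=x/L(x)^{1+o(1)}$. The exponent
$1/2$ has not been improved. It holds uniformly for all bases up to $x$
\cite{LP}, and for Lucas pseudoprimes \cite{GP}. The upper bound with exponent
$1+o(1)$ is known for Carmichael numbers \cite{PSW,Pom}, which pass the test
to \emph{every} base. It is also known on average over all bases
\cite{EP}, which allows $x^{1-o(1)}$ exceptional bases. Pseudoprimes to
several bases having just two prime factors are treated in \cite{PRPG}.

Our first theorem shows that two bases already give the conjectured upper bound.
It also covers the widely used Baillie--PSW test \cite{BW,PSW}, whose
definition is recalled in Section~\ref{sec:several}.

\begin{thm}\label{thm:several}
Results for several bases:
\begin{enumerate}
\item
(GRH) If $a,b\ge2$ are multiplicatively independent integers, then
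\[
P_{a,b}(x)~\le~x/L(x)^{1+o(1)}.
\]
\item
(GRH) At most $x/L(x)^{1+o(1)}$ composite numbers $n\le x$ pass the
Baillie--PSW test.
\item
If $a_1,\dots,a_r\ge2$ are multiplicatively independent integers, then
$P_{a_1,\dots,a_r}(x)\le x/L(x)^{r/(r+1)+o(1)}$.
\end{enumerate}
\end{thm}

For a single base we obtain the conjectured upper bound unconditionally,
apart from very few bases.

\begin{thm}\label{thm:one}
Fix $0<\epsilon<1$. For all large $x$, we have
\[
P_a(x)~\le~x/L(x)^{1-\epsilon}
\]
for all but at most $\exp((\log\log x)^3)$ of the integers $a$ with
$2\le a\le x$.
\end{thm}

Pomerance \cite{Pom} also conjectured that there are $x/L(x)^{1+o(1)}$
Carmichael numbers up to $x$; in \cite{Carm} this is deduced from a hypothesis
on smooth shifted primes. If it is true, the exponent $1$ is best possible
in Theorem~\ref{thm:several}(1) and Theorem~\ref{thm:one}. We do not prove
his upper bound for any one prescribed base, such as $2$, because the exceptional
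bases in Theorem~\ref{thm:one} depend on $x$. The remaining obstacle is
described at the end of Section~\ref{sec:one}.

For the power generator we consider the three classes of moduli of
\cite{KP}, and here we have lower bounds as well.

\begin{thm}\label{thm:period}
Fix $0<\theta<1$. The proportion of moduli $n$ with
$\lambda(\lambda(n))\le x^{1-\theta}$ is at most
\begin{enumerate}
\item $L(x)^{-\theta+o(1)}$ among the primes $n\le x$;
\item $L(x)^{-\theta+o(1)}$ among the products $n=pl$ of primes $p<l\le\sqrt x$;
\item $L_*(x)^{-\theta+o(1)}$ among all integers $n\le x$.
\end{enumerate}
If $\theta\le1/6$, equality holds in all three cases.
\end{thm}

So short periods are far more frequent for general moduli than for primes or
RSA moduli. In Theorem~\ref{thm:actual} we pass from $\lambda(\lambda(n))$ to
the period itself.

Several of the ideas below are borrowed. The reduction of pseudoprimes to
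an Euler product by Rankin's method is Pomerance's \cite{Pom}, and
Theorem~\ref{thm:several}(3) amounts to combining it with a lemma of
Matthews \cite{Mat}. That this lemma overlaps with the range of the GRH in rank
at least $2$ is familiar from work on Artin's conjecture, and it is used in
\cite{PRPG}. Our point is that \emph{any} power saving in the number of primes
of small order gives the full exponent $1$, and that such a saving is needed
only for primes below $\exp((\log_2x)^{3.7})$. The upper bounds in
Theorem~\ref{thm:period}(1) and (2) are close relatives of Pollack's work, and we
claim nothing new about $\lambda(n)$ itself. A further logarithm with each
iteration also appears in Lamzouri's work \cite{Lam} on smooth values of iterates
of Euler's function.

\section{Preliminary estimates}

Throughout, $x$ is large, the letters $p,q,l,\ell$ denote primes, $C$ denotes
an absolute constant that may change from line to line, and
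\[
y=\log x,\qquad \kappa=\frac{\log_2y}{\log y},\qquad
\kappa_*=\frac{\log_3y}{\log y}.
\]
Thus $L=L(x)=x^\kappa$ and $L_*=L_*(x)=x^{\kappa_*}$, while
\[
y^\kappa=\log y,\qquad y^{\kappa_*}=\log_2y.
\]
A factor $\exp(O(y/\log y))$ is $L_*^{o(1)}$, and so also $L^{o(1)}$. In particular
this applies to the number of divisors $\tau(n)$ of any $n\le x$. We write
$\omega(n)$ for the number of primes dividing $n$ and $\rad n$ for their product.

\begin{lem}\label{lem:div}
For $M\le x^3$ and $0<t\le1/4$ we have
\[
\sum_{\ell|M}\frac{\ell^t-1}{\ell}~\ll~y^t,\qquad
\sum_{\ell|M}\ell^{t-1}~\ll~y^t\log_2y.
\]
\end{lem}
\begin{proof}
Since $\omega(M)\ll y$, the primes $\ell>y$ contribute $O(y^t)$ to each sum.
For $\ell\le y$, convexity gives $\ell^t-1\le y^t\log\ell/\log y$, and trivially
$\ell^{t-1}\le y^t/\ell$. Now apply Mertens' estimates.
\end{proof}

The next lemma is that of Matthews \cite{Mat} (see also \cite{GM}), with the
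dependence on the generators made explicit. Height means absolute logarithmic
Weil height.

\begin{lem}\label{lem:mat}
Let $F$ be a number field of degree at most $2$, and let
$\gamma_1,\dots,\gamma_r\in F^\times$ be multiplicatively independent, of height
at most $h$, where $h\ge1$. For $T\ge1$, there are $O_r(hT^{1+1/r})$ prime ideals
at which either some $\gamma_i$ is not a unit, or the reductions of the
$\gamma_i$ generate a group of order at most $T$.
\end{lem}
\begin{proof}
An element of $F^\times$ of height at most $H$ is a unit at all but $O(H)$
prime ideals. This disposes of the first case. In the second, put
$J=\lfloor T^{1/r}\rfloor$. As $(J+1)^r>T$, the ideal divides
$\gamma_1^{j_1}\cdots\gamma_r^{j_r}-1$ for some nonzero vector with all
$|j_i|\le J$. There are $O_r(T)$ of these numbers, and each is nonzero and of height
$O_r(hJ)$.
\end{proof}

\begin{lem}\label{lem:gcd}
Fix $0<\delta<\sigma\le1$. If $M\le x$, $0<t\le1/4$ and $z\ge y^{2/\delta}$,
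the number of primes $p\in(z,2z]$ with $(p^2-1,M)\ge z^\sigma$ is
\[
\ll~z^{1-\delta/2}+z^{1-(\sigma-\delta)t}\exp(Cy^t\log_2y).
\]
\end{lem}
\begin{proof}
Suppose $(p^2-1,M)$ has a prime factor $\ell>z^\delta$. There are $O(y)$
choices of $\ell$, and then $p=k\ell\pm1$ with $1\le k\le3z/\ell$. This gives
$O(yz^{1-\delta})=O(z^{1-\delta/2})$ primes.

Otherwise, by multiplying its prime factors together one at a time, we find a
divisor $m$ of $(p^2-1,M)$ with $z^{\sigma-\delta}<m\le z^\sigma$. Since $m\le z$,
each $m$ arises from $O(2^{\omega(m)}z/m)$ primes $p$. Finally,
\[
\sum_{m|M,~m>z^{\sigma-\delta}}\frac{2^{\omega(m)}}m
~\le~z^{-(\sigma-\delta)t}\prod_{\ell|M}\Big(1+2\sum_{j\ge1}\ell^{j(t-1)}\Big),
\]
and the product is at most $\exp(Cy^t\log_2y)$ by Lemma~\ref{lem:div}.
\end{proof}

All our bounds for pseudoprimes come from the following criterion. The data
$E(p)$ and $c_p$ in it may depend on $x$.

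\begin{prop}\label{prop:crit}
Fix $0<\theta\le1$, $0<\delta<\theta/5$ and $K\ge2/\delta$. For each prime $p$
let $E(p)$ be a positive divisor of $p^2-1$, and let $c_p$ satisfy
$c_p^2\equiv1\pmod{E(p)}$. Assume that
\begin{enumerate}
\item[(i)] at most $L^5$ primes have $E(p)\le L^2$;
\item[(ii)] for each $M\le L$ and each power of two $z\in[y^K,x]$, there are
$O(z^{1-1.1\kappa})$ primes $p\in(z,2z]$ with $E(p)\mid M$ and
$E(p)<z^{\theta-\delta}$.
\end{enumerate}
Then the number of composite $n\le x$ such that $n\equiv c_p\pmod{E(p)}$ for
every $p\mid n$ is at most $x/L^{\theta-5\delta+o(1)}$. The $o(1)$ depends only on
$\theta,\delta,K$ and the constant in {\rm(ii)}.
\end{prop}
\begin{proof}
Put $\eta=(\theta-5\delta)\kappa$.

{\em First step:} We show that, uniformly for $M\le L$,
\begin{equation}\label{euler}
\sum_{p\le x,~E(p)|M}p^{\eta-1}~\le~y^{o(1)}.
\end{equation}
The primes $p\le2y^K$ contribute $\ll y^{K\kappa}\log_2y=y^{o(1)}$. Let
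$z\in[y^K,x]$ be a power of two. If $E(p)\mid M$ and $E(p)\ge z^{\theta-\delta}$,
then $(p^2-1,M)\ge z^{\theta-\delta}$. Apply Lemma~\ref{lem:gcd} with
$\sigma=\theta-\delta$ and $t=(1-\delta)\kappa$. Here $y^t=(\log y)^{1-\delta}$, so the
exponential factor is $y^{o(1)}$, and $(\sigma-\delta)t\ge(\theta-3\delta)\kappa$.
Together with (ii), this shows that the primes in $(z,2z]$ contribute
\[
\ll~z^{\eta-\delta/2}+y^{o(1)}z^{-2\delta\kappa}+z^{-0.1\kappa}
\]
to \eqref{euler}. The sum over $z$ is $\ll y^{o(1)}/\kappa=y^{o(1)}$.

{\em Second step:} We remove the $n$ that have a prime factor $p>L^6$.
Suppose $p>x/L$. Then $n=mp$ with $1<m<L$, and
$m^2\equiv n^2\equiv1\pmod{E(p)}$, so $E(p)<L^2$. By (i) there are at most
$L^6$ such $n$. Now suppose $L^6<p\le x/L$. By (i), the primes with $E(p)\le L^2$
account for at most $x/L$ values of $n$. For any other $p$, the number $n$ lies in one
class modulo $pE(p)$, which gives at most
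\[
\sum_{p\le x/L}\Big(\frac x{pL^2}+1\Big)~\ll~\frac xL
\]
values of $n$.

{\em Third step:} We may now assume that $n>x/L$ and that all prime factors of $n$
are at most $L^6$. Then $n$ has a divisor $d$ with $x/L^7<d\le x/L$. Put
$E(d)=\lcm\{E(p):p\mid d\}$. Since $n^2\equiv1\pmod{E(d)}$, the numbers $d$ and $E(d)$
are coprime. So $d$ confines $n$ to one class modulo $dE(d)$, which contains
at most $x/(dE(d))+1$ values of $n$. The terms $+1$, together with the $d$ having
$E(d)>L$, contribute $O(xy/L)$. For each $M\le L$, \eqref{euler} gives
\[
\sum_{\substack{x/L^7<d\le x\\ E(d)=M}}\frac1d
~\le~\Big(\frac x{L^7}\Big)^{-\eta}
\prod_{\substack{p\le x\\ E(p)|M}}(1-p^{\eta-1})^{-1}
~\le~x^{-\eta}L^{o(1)}.
\]
Multiplying by $x/M$ and summing over $M\le L$, we get $x^{1-\eta}L^{o(1)}$.
Since $x^\eta=L^{\theta-5\delta}$, the proposition follows.
\end{proof}

\section{The several-base results}\label{sec:several}

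The GRH enters through a standard consequence of the effective Chebotarev theorem
(see \cite{Hooley} and \cite[Section 5]{KP}). For a fixed integer $a\ge2$,
\begin{equation}\label{cheb}
\#\Big\{p\le z:~p\nmid a,~k\ \Big|\ \frac{p-1}{\ord(a,p)}\Big\}
~\ll_a~\frac z{k\phi(k)}+z^{1/2}\log(kz).
\end{equation}

\begin{lem}\label{lem:grh}
(GRH) Fix an integer $a\ge2$ and $0<\delta<1/5$. Let $\gamma$ be a nonzero element of a
number field of degree at most $2$, of height at most $h$, where $h\ge1$.
Assume $a$ and $\gamma$ are multiplicatively independent. Then
$O_{a,\delta}(hz^{1-\delta/3})$ primes $p\in(z,2z]$ lie under a prime ideal of degree
one at which $a$ and $\gamma$ are units generating a group of order less than
$z^{1-\delta}$.
\end{lem}
\begin{proof}
We may assume $z\ge2$. The index $k$ of this group in ${\bf F}_p^\times$ exceeds
$z^\delta/2$ and divides $(p-1)/\ord(a,p)$. If $k>z^{2/5}$, the group has order at most
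$2z^{3/5}$, and Lemma~\ref{lem:mat} with $r=2$ allows $O(hz^{9/10})$ primes. By
\eqref{cheb}, the number of remaining primes is
\[
\ll~\sum_{z^\delta/2<k\le z^{2/5}}\Big(\frac z{k\phi(k)}+z^{1/2}\log z\Big)
~\ll~z^{1-\delta}+z^{9/10}\log z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}, parts 1 and 3]
For bases $a_1,\dots,a_r$, take $E(p)=\lcm_i\oo(a_i,p)$ and $c_p=1$. If $n$
is a pseudoprime to all these bases, then $n\equiv1\pmod{E(p)}$ for every $p\mid n$.
Since $E(p)\ge\oo(a_1,p)$, Lemma~\ref{lem:mat} for one generator gives (i).

For $p\nmid a_1\cdots a_r$, the number $E(p)$ is the order of the subgroup of
${\bf F}_p^\times$ generated by the bases. With $\theta=r/(r+1)$,
Lemma~\ref{lem:mat} shows that $O(z^{1-\delta})$ primes have
$E(p)<z^{\theta-\delta}$, which gives (ii). If $r=2$ and the GRH holds,
Lemma~\ref{lem:grh} gives (ii) with $\theta=1$. In each case we apply
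Proposition~\ref{prop:crit} with $K=2/\delta$ and let $\delta$ tend to $0$.
\end{proof}

We turn to the Baillie--PSW test. For odd $n$ that is not a square, let $D$ be
the first term of $5,-7,9,-11,\dots$ with Jacobi symbol $(D/n)=-1$. Put
$Q=(1-D)/4$, let $\alpha,\beta$ be the roots of $X^2-X+Q$, and let
$U_k=(\alpha^k-\beta^k)/(\alpha-\beta)$. A number passing the test, in any of
its usual strong forms, is an odd nonsquare satisfying
\begin{equation}\label{bpsw}
2^{n-1}\equiv1\pmod n,\qquad U_{n+1}\equiv0\pmod n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:several}, part 2]
By quadratic reciprocity, $(D/n)=(n/|D|)$. The map $m\mapsto(n/m)$ defines a
nonprincipal character modulo $12n$. On the GRH it takes the value $-1$ at
some $m\ll(\log n)^2$ coprime to $6n$ (see \cite{Bach}). Hence $|D|\ll y^2$, and it
is enough to prove the bound for each such $D$, uniformly in $D$.

The number $\gamma=\alpha/\beta$ lies in the quadratic field ${\bf Q}(\sqrt D)$,
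and has norm $1$ and height $O(\log y)$. It is not a root of unity, since
$\gamma+\gamma^{-1}=1/Q-2$ and $Q$ is an integer other than $0$ and $1$. Taking
norms, we see that $2$ and $\gamma$ are multiplicatively independent.

For $p\nmid2DQ$, let $v_p=\ord(2,p)$, and let $w_p$ be the order of $\gamma$ modulo a prime
ideal above $p$. Then $v_p\mid p-1$ and $w_p\mid p-(D/p)$. Put
$E(p)=[v_p,w_p]$, and choose $c_p$ with $c_p\equiv1\pmod{v_p}$ and
$c_p\equiv-1\pmod{w_p}$. If these congruences are incompatible, take $c_p=1$. For
the $O(\log y)$ primes dividing $2DQ$, put $E(p)=c_p=1$.

A prime factor $p$ of a number $n$ satisfying \eqref{bpsw} does not divide $2D$.
It does not divide $Q$ either, since then $U_k\equiv1\pmod p$ for all $k\ge1$. So
\eqref{bpsw} gives $v_p\mid n-1$ and $w_p\mid n+1$, whence
$n\equiv c_p\pmod{E(p)}$.

Condition (i) follows from Lemma~\ref{lem:mat} for the generator $2$. We check (ii) with
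$\theta=1$ and $K=2/\delta$. If $p$ splits, $E(p)$ is the order of the group
generated by $2$ and $\gamma$, and Lemma~\ref{lem:grh} applies. If $p$ is inert,
then $(v_p,w_p)\le2$, so $E(p)<z^{1-\delta}$ forces
$\min\{v_p,w_p\}<2z^{(1-\delta)/2}$. Now Lemma~\ref{lem:mat} applies, with the single
generator $2$ or $\gamma$. In all, $O(z^{1-\delta/3}\log y)$ primes in $(z,2z]$ have
$E(p)<z^{1-\delta}$. For $z\ge y^K$ this gives (ii), uniformly in $D$, and
Proposition~\ref{prop:crit} completes the proof.
\end{proof}

\section{The one-base result}\label{sec:one}

No hypothesis is needed in this section. Put $\delta=\epsilon/6$,
$K=4/\delta$ and
\[
Z~=~\exp\big((\log y)^{3.7}\big).
\]
We first show that condition (ii) always holds beyond $Z$.

\begin{lem}\label{lem:large}
If $2\le a\le x$, $M\le L$ and $z>Z$, then $O(z^{1-1.1\kappa})$ primes
$p\in(z,2z]$ have $\oo(a,p)\mid M$.
\end{lem}
\begin{proof}
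By Lemma~\ref{lem:mat}, $O(yz^{0.98})=O(z^{0.99})$ primes have
$\oo(a,p)<z^{0.49}$. The others satisfy $(p^2-1,M)\ge z^{0.49}$. By
Lemma~\ref{lem:gcd} with parameters $0.01<0.49$ and $t=2.5\kappa$, their number is
\[
\ll~z^{0.995}+z^{1-1.2\kappa}\exp\big(C(\log y)^{2.5}\log_2y\big).
\]
The exponential factor is less than
$Z^{0.1\kappa}=\exp(0.1(\log y)^{2.7}\log_2y)$, and the lemma follows.
\end{proof}

Say that $z$ is \emph{bad} for $a$ if more than $z^{1-2\kappa}$ primes
$p\in(z,2z]$ with $p\nmid a$ have $\ord(a,p)<z^{1-\delta}$.

\begin{lem}\label{lem:bad}
Each $z\in[y^K,Z]$ is bad for at most $\exp(O_\epsilon((\log y)^{2.7}\log_2y))$
integers $a\in[2,x]$.
\end{lem}
\begin{proof}
Let $\mathcal A$ be the set of these integers, let $N=\#\mathcal A\ge1$, and put
$r=\lceil2/\delta\rceil$. Consider the pairs $(p,m)$ with $p\in(z,2z]$,
$m\mid p-1$ and $m<z^{1-\delta}$. There are at most
$\sum_{k\le2z}\tau(k)\ll z\log z$ of them. Let $N_{p,m}$ count the
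$a\in\mathcal A$ with $p\nmid a$ and $\ord(a,p)=m$. Then
$\sum N_{p,m}>Nz^{1-2\kappa}$, so H\"older's inequality gives
\begin{equation}\label{holder}
\sum_{p,m}N_{p,m}^r~\gg~N^rz^{1-2\kappa r}(\log z)^{1-r}.
\end{equation}

The left side is the sum, over $(a_1,\dots,a_r)\in\mathcal A^r$, of the number of
$p\in(z,2z]$ at which all the $a_i$ have the same order $m<z^{1-\delta}$. At such a
prime they generate a group of order $m$, because ${\bf F}_p^\times$ is cyclic.
If the $a_i$ are multiplicatively independent, Lemma~\ref{lem:mat} shows that the number of
such primes is
\[
\ll~yz^{(1-\delta)(1+1/r)}~\le~yz^{1-\delta/2}~\le~z^{1-\delta/4}.
\]

If they are dependent, the vector of prime exponents of some $a_i$ lies in the
rational span of the vectors of the others. This span has dimension less than $r$, so its
elements are determined by at most $r-1$ suitably chosen coordinates. Each coordinate of
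$a_i$ takes at most $2y$ values. Hence there are $O(N^{r-1}y^{r-1})$ dependent tuples,
and each contributes at most $2z$. Thus
\[
\sum_{p,m}N_{p,m}^r~\ll~N^rz^{1-\delta/4}+N^{r-1}y^{r-1}z.
\]
As $\kappa\to0$ and $z\to\infty$, the first term is negligible compared with the right side
of \eqref{holder}. Therefore
$N\ll(y\log z)^{r-1}z^{2\kappa r}\le y^{2r}Z^{2\kappa r}$, which is the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
There are $O(\log Z)$ powers of two in $[y^K,Z]$. By Lemma~\ref{lem:bad}, for all but
$\exp((\log y)^3)$ integers $a\in[2,x]$, none of them is bad. For such an $a$, take
$E(p)=\oo(a,p)$, $c_p=1$ and $\theta=1$ in Proposition~\ref{prop:crit}.
By Lemma~\ref{lem:mat}, $O(yL^4)$ primes have $E(p)\le L^2$, which gives (i).
For $z\le Z$, condition (ii) holds because $z$ is not bad and $a$ has at most $2y$ prime
factors. For $z>Z$ it follows from Lemma~\ref{lem:large}. Hence
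$P_a(x)\le x/L^{1-5\delta+o(1)}$ uniformly in $a$, and $5\delta<\epsilon$.
\end{proof}

\noindent{\em Remark.} For one fixed base $a$, the estimate \eqref{cheb} gives a power saving for the
number of primes of order between $p^{1/2+\epsilon}$ and $p^{1-\delta}$.
Lemma~\ref{lem:mat} gives one for order below $p^{1/2-\epsilon}$. So, on the GRH, the bound
$P_a(x)\le x/L(x)^{1+o(1)}$ would follow from Proposition~\ref{prop:crit} if, for some
$\epsilon,c>0$, only $O(z^{1-c})$ primes $p\le z$ had $\ord(a,p)\le p^{1/2+\epsilon}$.
We cannot prove this. The same problem arises in \cite{PRPG}.

\section{The short-period results}

We use two standard facts. First, if $m\mid k$, the kernel of
$({\bf Z}/k{\bf Z})^\times\to({\bf Z}/m{\bf Z})^\times$ has order
$\phi(k)/\phi(m)\le k/m$. Consequently
\begin{equation}\label{kernel}
\lambda(k)\ \Big|\ \frac{\phi(k)}{\phi(m)}\lambda(m),\qquad
\oo(e,k)\ \Big|\ \frac{\phi(k)}{\phi(m)}\oo(e,m).
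\end{equation}
Second, the Brun--Titchmarsh inequality gives, uniformly for $d\ge1$ and $z\ge16$,
\begin{equation}\label{bt}
\sum_{q\le z,~q\equiv1\,({\rm mod}\,d)}\frac1q~\ll~\frac{\log_2z}{\phi(d)}.
\end{equation}
Each class of moduli in Theorem~\ref{thm:period} has $xy^{O(1)}$ members, so we may count
moduli instead of taking proportions.

For positive integers $k$ and $M$, define
\[
R(k,M)~=~\frac{kM}{[M,\lambda(k)]}.
\]
This measures how far short of $k$ the growth of a least common multiple $M$ falls
when $\lambda(k)$ is adjoined. Note that $1\le R(k,M)\le k$.

\begin{lem}\label{lem:moment}
For $M\le x$, $16\le z\le x^2$ and $0<t\le1/4$ we have
\[
\sum_{k\le z}\frac{R(k,M)^t}k~\le~(\log z)^{G},\qquad\text{where } G=\exp(Cy^t).
\]
\end{lem}
\begin{proof}
Write $k=jq_1\cdots q_s$, where $q_1,\dots,q_s$ are the distinct primes of $k$ in any
order. Put $M_0=M$ and $M_i=[M_{i-1},q_i-1]$, so that $M_i\le x^3$. As $M_s$ divides
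$[M,\lambda(k)]$, we have
\[
R(k,M)~\le~j\prod_{i\le s}\frac{q_iM_{i-1}}{M_i}~\le~j\prod_{i\le s}2\,(q_i-1,M_{i-1}).
\]
The sum of $j^{t-1}$ over all $j$ composed of the $q_i$ is at most $3^s$. Each set of
$s$ primes has $s!$ orderings. Summing over $q_s,q_{s-1},\dots,q_1$ in turn, we get
\[
\sum_{k\le z}\frac{R(k,M)^t}k~\le~\sum_{s\ge0}\frac{(6V)^s}{s!}~=~\exp(6V),
\quad V=\max_{M'\le x^3}\sum_{q\le z}\frac{(q-1,M')^t}q.
\]
Write $m^t=\sum_{d|m}g(d)$, where $g$ is multiplicative and
$g(\ell^i)=\ell^{(i-1)t}(\ell^t-1)$. By \eqref{bt}, the sum defining $V$ is
\[
\ll~\log_2z\sum_{d|M'}\frac{g(d)}{\phi(d)}
~\le~\log_2z\prod_{\ell|M'}\Big(1+6\,\frac{\ell^t-1}\ell\Big).
\]
Lemma~\ref{lem:div} now gives $6V\le\exp(Cy^t)\log_2z$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:period}]
Fix a small $\epsilon>0$. We use the fact that if $m\le x$ and
$0<\Lambda\le x^{1-\theta}$, then
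\begin{equation}\label{rankin}
1~\le~x^{1-\theta t}\,\frac{(m/\Lambda)^t}m\qquad(0<t<1).
\end{equation}

For parts 1 and 2, take $t=(1-\epsilon)\kappa$. Then $G=y^{o(1)}$, so the sum in
Lemma~\ref{lem:moment} with $z=x$ is $L^{o(1)}$. Put $k=p-1$ and $k'=l-1$. We have
\[
\frac k{\lambda(\lambda(p))}=R(k,1),\qquad
\frac{kk'}{\lambda(\lambda(pl))}=\frac{kk'}{[\lambda(k),\lambda(k')]}
=R(k,1)\,R(k',\lambda(k)).
\]
Apply \eqref{rankin} with $m=k$ or $m=kk'$, and sum over $k'$ and then $k$. This gives
at most $x^{1-\theta t}L^{o(1)}=x/L^{(1-\epsilon)\theta+o(1)}$ moduli.

For part 3, take $t=(1-\epsilon)\kappa_*$. Define $W(p,M)=R(p-1,M)^t$ if
$R(p-1,M)>p^\epsilon$, and $W(p,M)=1$ otherwise. Write $n=jp_1\cdots p_s$, with the distinct
primes of $n$ in any order. Put $M_0=1$ and $M_i=[M_{i-1},\lambda(p_i-1)]$. Then $M_s$
divides $\lambda(\lambda(n))$, so
\[
\Big(\frac n{\lambda(\lambda(n))}\Big)^t
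\le~j^t\prod_{i\le s}2R(p_i-1,M_{i-1})^t
~\le~x^{\epsilon t}j^t\prod_{i\le s}2W(p_i,M_{i-1}).
\]
Summing as in the proof of Lemma~\ref{lem:moment} and using \eqref{rankin}, we find that
the number of moduli is at most
\[
x^{1-(\theta-\epsilon)t}\exp(6W),\qquad\text{where }
W=\max_{M\le x}\sum_{p\le x}\frac{W(p,M)}p.
\]
It remains to show that $W\le y^{o(1)}$.

The primes with $W(p,M)=1$ contribute $O(\log y)$. For the others, put
$t'=(1-\epsilon/2)\kappa_*$ and $\rho=\epsilon(t'-t)$. With $k=p-1$, we then have
$W(p,M)/p\le R(k,M)^{t'}k^{-1-\rho}$. Apply Lemma~\ref{lem:moment} with exponent $t'$ to the
ranges $2^{i-1}<k\le2^i$. Here
\[
G=\exp\big(C(\log_2y)^{1-\epsilon/2}\big)=(\log y)^{o(1)},\qquad 1/\rho\ll\log y.
\]
Since $i^G\le(3G/\rho)^G\exp(\rho i/3)$, these primes contribute
\[
\ll~1+\sum_{i\ge1}2^{-\rho i}\,i^G~\ll~\rho^{-1}(3G/\rho)^G~=~y^{o(1)}.
\]
Letting $\epsilon$ tend to $0$ gives all three bounds.
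\end{proof}

For the lower bounds we need primes in progressions to a sparse set of moduli. Put $B=0.41$.
Alford, Granville and Pomerance \cite[Section 2]{AGP} proved the following, indeed for
any $B<5/12$. For each large $z$ there is a set of $O(1)$ integers greater than $1$ such that
\begin{equation}\label{agp}
\#\{p\le z:~p\equiv1~(\text{mod }d)\}~\ge~\frac{\pi(z)}{2\phi(d)}
\end{equation}
for every $d\le z^B$ divisible by none of them. For a finite set $\PP$ of primes, write
$\sigma(\PP)=\sum_{p\in\PP}1/p$.

\begin{lem}\label{lem:lift}
Let $w$ be large and let $\PP$ be a set of primes in $(w^{1/2},w]$ with
$\sigma(\PP)\ge w^{-1/4}$. Let $\nu\le w^{1/8}$ be a positive integer, and let
$z\ge w^{\nu/B}$. Then the number of primes $p\in(z^{1/2},z]$ such that $p-1$ has at least $\nu$
distinct prime factors in $\PP$ is at least
\[
\Big(\frac{\sigma(\PP)}{2\nu}\Big)^{\nu}\,4^{-\log z/\log w}\,\frac z{4\log z}.
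\]
\end{lem}
\begin{proof}
After deleting $O(1)$ primes from $\PP$, we may apply \eqref{agp} to every product $d$ of
$\nu$ distinct remaining primes. Choosing these primes one at a time, we get
\[
\sum_d\frac1d~\ge~\frac{\big(\sigma(\PP)-O(\nu w^{-1/2})\big)^\nu}{\nu!}
~\ge~\Big(\frac{\sigma(\PP)}{2\nu}\Big)^\nu.
\]
For each $d$, at least $z/(4d\log z)$ primes in $(z^{1/2},z]$ are $1$ modulo $d$. Each $p-1$ has at
most $2\log z/\log w$ prime factors in $\PP$, so it is divisible by at most
$4^{\log z/\log w}$ of the numbers $d$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:period}]
Let $\theta\le1/6$, and fix $0<\epsilon<0.004$, so that $(1+2\epsilon)\theta<B^2$. Put
$w=y/\log y$, and let $M=x^{o(1)}$ be the product of the primes up to $w$. Let $\nu_1$ be
$\lceil\log y\rceil$ for part 1 and $\lceil\log_2y\rceil$ for part 3, and put $Q=w^{\nu_1/B}$.

The primes in $(w^{1-\epsilon},w]$ have reciprocal sum greater than $\epsilon$. Applied to them with
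$\nu=\nu_1$ and $z=Q$, Lemma~\ref{lem:lift} gives a set $\QQ$ of primes in $(Q^{1/2},Q]$ with
\[
\sigma(\QQ)~\ge~\#\QQ/Q~\ge~\exp\big(-(1+o(1))\nu_1\log\nu_1\big).
\]
For each $q\in\QQ$, the number $q-1$ has a divisor $d_q>w^{(1-\epsilon)\nu_1}$ with $d_q\mid M$. Suppose
$k$ is divisible by a product $m$ of $\nu$ distinct primes of $\QQ$. Then $\lambda(m)$ divides
$M\prod_{q|m}(q-1)/d_q$. By \eqref{kernel}, therefore,
\begin{equation}\label{gain}
\lambda(k)\mid Mk'\quad\text{for some integer}\quad k'\le k\,w^{-(1-\epsilon)\nu_1\nu}.
\end{equation}

For part 1, put $\nu_2=\lceil(1+2\epsilon)\theta y/(\nu_1\log w)\rceil$. Then $Q^{\nu_2/B}\le x$, so we may apply
Lemma~\ref{lem:lift} to $\QQ$ with $\nu=\nu_2$ and $z=x$. As
$\log\nu_2=o(\nu_1\log\nu_1)$, it gives at least
\[
x\,L^{-o(1)}\exp\big(-(1+o(1))\nu_1\nu_2\log\nu_1\big)~=~x/L^{(1+2\epsilon)\theta+o(1)}
\]
primes $p\le x$. Since $(1-\epsilon)(1+2\epsilon)>1$, \eqref{gain} shows that they all have
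$\lambda(p-1)\le x^{1-\theta}$. Letting $\epsilon$ tend to $0$ proves part 1.

Part 2 follows by taking for $p$ and $l$ any two of the primes that part 1 supplies with $\sqrt x$
in place of $x$. Indeed $\lambda(\lambda(pl))\le\lambda(p-1)\lambda(l-1)$, and
$L(\sqrt x)=L^{1/2+o(1)}$.

For part 3, put
\[
\nu_2=\lceil\log y\rceil,\qquad
\nu_3=\Big\lceil\frac{(1+2\epsilon)\theta y}{\nu_1\nu_2\log w}\Big\rceil,\qquad P=Q^{\nu_2/B}.
\]
Apply Lemma~\ref{lem:lift} to $\QQ$ with $\nu=\nu_2$ and $z=P$. As $\log\nu_2\ll\nu_1$, we get a set
$\PP$ of primes in $(P^{1/2},P]$ with
\[
\sigma(\PP)~\ge~\exp\big(-(1+o(1))\nu_1\nu_2\log\nu_1\big).
\]
Let $m$ run over the products of $\nu_3$ distinct primes of $\PP$. Then $m\le P^{\nu_3}\le x$. Since
$\nu_3P^{-1/2}\le\sigma(\PP)/2$ and $\log\nu_3\le\nu_2$, we have
\[
\sum_m\frac1m~\ge~\Big(\frac{\sigma(\PP)}{2\nu_3}\Big)^{\nu_3}
~\ge~\exp\big(-(1+o(1))\nu_1\nu_2\nu_3\log\nu_1\big)~=~L_*^{-(1+2\epsilon)\theta+o(1)}.
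\]
If $m\mid n$ and $n\le x$, then two applications of \eqref{kernel}, followed by \eqref{gain} for
each $k=p-1$ with $p\mid m$, give
\[
\lambda(\lambda(n))~\le~\frac nm\,\lambda(\lambda(m))
~\le~nM\,w^{-(1-\epsilon)\nu_1\nu_2\nu_3}~\le~x^{1-\theta}.
\]
Each $m$ has at least $x/(2m)$ multiples up to $x$, and each $n$ arises at most
$\tau(n)\le L_*^{o(1)}$ times. Letting $\epsilon$ tend to $0$ completes the proof.
\end{proof}

We close by replacing $\lambda(\lambda(n))$ with the period itself. For one fixed seed and one
fixed exponent we meet the obstacle described in Section~\ref{sec:one}. As with pseudoprimes, two of each are enough.

\begin{thm}\label{thm:actual}
Theorem~\ref{thm:period} remains true when $\lambda(\lambda(n))$ is replaced by either of the
following:
\begin{enumerate}
\item
the period of $u^{e^i}~(\text{\rm mod }n)$, where $u$ and $e$ are uniformly random units modulo
$n$ and $\lambda(n)$ respectively, and proportions are read as probabilities;
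\item
(GRH) the joint period of the four sequences $u_j^{e_k^i}~(\text{\rm mod }n)$, $j,k\in\{1,2\}$, where
$u_1,u_2$ and $e_1,e_2$ are two fixed pairs of multiplicatively independent integers greater than $1$.
\end{enumerate}
\end{thm}
\begin{proof}
Both periods divide $\lambda(\lambda(n))$, so the lower bounds persist. For the upper bounds, it
suffices to show for each fixed small $\delta>0$ that the period is at least
$\lambda(\lambda(n))x^{-4\delta}$, except with probability $O(x^{-c})$ for some $c>0$.

In a finite abelian group of exponent $\Lambda$, a proportion at most $1/j$ of the elements have order
dividing $\Lambda/j$, for each $j\mid\Lambda$. So a proportion at most $\tau(\Lambda)x^{-\delta}$ have
order less than $\Lambda x^{-\delta}$. Applying this to $u$ and to $e$, and then using \eqref{kernel},
proves the first assertion.

For the second, put $E_u(k)=[\oo(u_1,k),\oo(u_2,k)]$, and define $E_e$ in the same way. The joint period is
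$E_e(E_u(n))$. By \eqref{kernel}, it is at least $E_e(\lambda(n))E_u(n)/\lambda(n)$. Let $\TT$ be
the set of primes $p$ with $E_u(p)<p^{1-\delta}$ or $E_e(p)<p^{1-\delta}$, and put
\[
f(k)~=~\frac k{\rad k}\prod_{p|k,~p\in\TT}p.
\]
For $E=E_u$ or $E=E_e$ we have
\[
\frac{\lambda(k)}{E(k)}~\le~\frac k{\rad k}\prod_{p|k}\frac{p-1}{E(p)}~\le~k^\delta f(k).
\]
So it is enough that $f(n)\le x^\delta$ and $f(\lambda(n))\le x^\delta$.

Put $c=\delta/10$. By Lemma~\ref{lem:grh} with $\delta/2$ in place of $\delta$, the sum
$\sum_{p\in\TT}p^{c-1}$ converges. Hence $f(k)^c=\sum_{d|k}g(d)$ with $g\ge0$ and
$\sum_dg(d)/\phi(d)<\infty$. It follows that $\sum_{n\le x}f(n)^c\ll x$ and, by \eqref{bt}, that
$\sum_{p\le x}f(p-1)^c/p\ll\log y$. Since
$f(\lambda(n))\le\prod_{p^i\|n}f(p-1)p^{i-1}$, we also get
\[
\sum_{n\le x}\frac{f(\lambda(n))^c}n~\le~\prod_{p\le x}\Big(1+\frac{3f(p-1)^c}p\Big)~\le~y^{O(1)}.
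\]
Thus at most $x^{1-c\delta}y^{O(1)}$ integers $n\le x$ have $f(n)>x^\delta$ or
$f(\lambda(n))>x^\delta$. This is a proportion $O(x^{-c\delta/2})$ of each of the three classes of moduli.
\end{proof}

\end{document}
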